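# Damping of a particle of arbitrary mass by fermionic and bosonic environments in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a quantum particle of arbitrary mass that interacts, through a potential of finite range, with a one dimensional ideal gas at nonzero temperature. Without expanding in the mass ratio or in the coupling, we prove that its zero frequency damping constant never exceeds that of an infinitely heavy perfect mirror. For an impenetrable particle we also prove a positive lower bound and show that the mean square displacement grows linearly in time. Both bounds are explicit and independent of the mass. For fermions the lower bound is attained at equal masses, and the ratio of the two bounds is at most $4/\pi$ and tends to one in the degenerate limit.

## I. INTRODUCTION

A microscopic calculation of the friction on a quantum particle usually relies on a small parameter. For a particle of mass $M$ in a one dimensional ideal gas of particles of mass $m$, Caldeira and Castro Neto [1] took the particle to be heavy and expanded the influence functional to second order in its velocity. They found a damping constant of the form

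$$
\eta_R=\frac{4m}{\pi}\int_0^\infty dE\,E\,R(E)\left(-\frac{d\bar n}{dE}\right), \tag{1.1}
$$

where $R$ is the reflection coefficient, $\bar n$ is the occupation number and $\hbar=k_B=1$. We normalize $\eta$ as the inverse of the mobility, as in ref. [2]. The prefactor printed in ref. [1] for $M\bar\gamma$ is eight times smaller.

Later work showed that (1.1) can fail completely at finite mass. Castro Neto and Fisher [2] found that the damping of a penetrable particle vanishes as $T^4$ below the recoil energy, with a coefficient that was later expressed through the dispersion relation [3,4]. For an impenetrable particle, harmonic bosonization gave them the mass independent value $2k_F^2/\pi$. Integrability can remove the damping altogether [5]. Other treatments rely on weak coupling [6], on equal masses [7], on a linked cluster approximation [8] or on zero temperature [9]. None of them controls the zero frequency limit for general mass, coupling and temperature.

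The closest rigorous result is classical. Sinai and Soloveichik [10] and Szász and Tóth [11] proved mass independent bounds on the diffusion constant of a hard point particle in a Maxwell gas. One of their bounds is attained at equal masses [12]; see ref. [13] for a survey. Their arguments use particle trajectories. In quantum mechanics, De Roeck and Fröhlich and De Roeck and Kupiainen [14] proved diffusion in a translation invariant thermal bath, including a central limit theorem. They require weak coupling, a large mass, internal levels and dimension at least three.

In this paper we obtain the quantum counterpart of the classical bounds and extend one of them to penetrable particles. Let $\lambda$ be the density of the gas, and define

$$
\eta_+=\frac{4m}{\pi}\int_0^\infty \bar n(E)\,dE,\qquad \eta_-=\frac{2\pi\lambda^2}{\bar n(0)} . \tag{1.2}
$$

The first quantity is (1.1) with $R=1$. Let $\eta$ be any zero frequency limit point of the inverse of the exact Kubo mobility. We prove the following for every $0<M<\infty$ and every $T>0$.

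1. For any potential of finite range, repulsive in the case of bosons, $\eta\le\eta_+$.
2. For an impenetrable particle, $\eta_-\le\eta\le\eta_+$. Its mean square displacement lies asymptotically between $2Tt/\eta_+$ and $2Tt/\eta_-$.
3. For an impenetrable point particle with $M=m$ in a Fermi gas, $\eta=\eta_-$. The lower bound for fermions is therefore the best mass independent one at every temperature.

The idea of bounding transport by almost conserved quantities goes back to Mazur and was developed for bulk diffusion by Prosen and Doyon [15]. Our quantities are the momentum in a large region around the particle and the number of gas particles on either side of it. The main difficulty is that this region recoils with the particle.

Section II defines the model and the mobility. In section III we study the long wavelength fluctuations of the gas and show that the recoil term drops out at low frequency. Section IV derives the bounds and evaluates them for fermions and bosons, and section V contains the conclusions. The equilibrium estimates are proved in the Appendix.

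## II. THE MOBILITY IN THE CO-MOVING FRAME

The hamiltonian is

$$
H=\frac{p^2}{2M}+\sum_{j=1}^N\left[\frac{p_j^2}{2m}+U(x_j-X)\right]. \tag{2.1}
$$

The gas is spinless and lives on a ring of length $L$, and $U$ is repeated with period $L$. The coordinate $X$ runs over the whole line, so that displacements are well defined.

The potential vanishes outside $[-r,r]$ and is an integrable function plus finitely many delta functions. For fermions it may have either sign, and for bosons we require $U\ge0$. We also allow a hard core: the wave function must then vanish when some $x_j-X$ lies in a given closed subinterval containing the origin, possibly a single point. In that case we call the particle *impenetrable*.

As in refs. [1,16], we pass to the coordinates $y_j=x_j-X$, with momenta $k_j$. For a one-body operator $b$ write $\Gamma(b)=\sum_j b_j$. Including the chemical potential $\mu$, which is negative for bosons, we have

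$$
H=\frac{(P-K)^2}{2M}+\Gamma\!\left(\frac{k^2}{2m}+U(y)-\mu\right),\qquad K=\Gamma(k),\qquad v=\dot X=\frac{P-K}{M}. \tag{2.2}
$$

The total momentum $P$ is conserved and takes all real values. The hamiltonian and products of unbounded operators are understood as quadratic forms.

We put $\mathrm{Tr}=\int dP\,\mathrm{tr}$, where tr is the trace over Fock space, and $\rho=e^{-\beta H}/Z$. Averages in $\rho$ are written $\langle\cdot\rangle$, and averages in the free gas $\langle\cdot\rangle_0$. All observables below commute with $P$ and $N$.

Let $E_l$ and $\rho_l$ be the eigenvalues of $H$ and $\rho$, and let $\omega=E_l-E_{l'}$. Sums over eigenstates include the integral over $P$. We need two scalar products,

$$
(A,B)=\sum_{l,l'}\sqrt{\rho_l\rho_{l'}}\,A^*_{ll'}B_{ll'},\qquad
(A,B)_K=\sum_{l,l'}\sqrt{\rho_l\rho_{l'}}\,w(\omega)A^*_{ll'}B_{ll'}, \tag{2.3}
$$

where $w(\omega)=2\sinh(\beta\omega/2)/\omega$. The second is the Kubo product. For hermitian $A$ it obeys

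$$
(\dot A,B)_K=-i\langle[A,B]\rangle,\qquad (v,A)_K=\langle\partial_PA\rangle . \tag{2.4}
$$

The first identity follows from (2.3). The second follows from $v=\partial_PH$ and $\int dP\,\partial_P\,\mathrm{tr}(e^{-\beta H}A)=0$.

Define an even positive measure by $(v,v(t))_K=\int e^{i\omega t}d\nu_L(\omega)$. By (2.4) its total mass is $1/M$, so $\nu_L$ converges vaguely along subsequences $L\to\infty$. We fix any such subsequence and call the limit $\nu$. The mobility and the mean square displacement in the thermodynamic limit are

$$
\sigma(z)=\lim_{L\to\infty}\int_0^\infty dt\,e^{-zt}(v,v(t))_K=\int\frac{d\nu(\omega)}{z-i\omega},\qquad \mathrm{Re}\,z>0, \tag{2.5}
$$

$$
W(t)=\lim_{L\to\infty}\langle[X(t)-X(0)]^2\rangle=\int\frac{4\sin^2(\omega t/2)}{\omega^2}\,\frac\omega2\coth\frac{\beta\omega}{2}\,d\nu(\omega). \tag{2.6}
$$

The damping constant $\eta$ is any limit point of $1/\sigma(z)$ as $z\to0^+$.

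To handle products of operators we use the norms

$$
\|A\|_q=\left(\mathrm{Tr}\,|\rho^{1/2q}A\rho^{1/2q}|^q\right)^{1/q},\qquad
|A|_q=\left(\mathrm{Tr}\,|A\rho^{1/q}|^q\right)^{1/q}. \tag{2.7}
$$

Thus $\|A\|_2^2=(A,A)$ and $|A|_2^2=\langle A^\dagger A\rangle$. Both norms are invariant under time evolution and increase with $q$. By the three lines theorem their logarithms are convex in $1/q$ [17]. Hölder's inequality gives

$$
\|A^\dagger B\|_q\le|A|_{2q}|B|_{2q}, \tag{2.8}
$$

with equality for $A=B$.

Finally, let $\mathcal E(A)=(\dot A,\dot A)_K$. Comparing the weights of each frequency, we find

$$
|(A,B)_K-\beta(A,B)|\le C\,(A,A)_K^{1/2}\,\mathcal E(B)^{1/2} \tag{2.9}
$$

and, for hermitian $A$,

$$
|A|_2^2\le\|A\|_2^2+C\mathcal E(A),\qquad |A(t)-A|_2^2\le C(1+t^2)\,\mathcal E(A). \tag{2.10}
$$

The inequalities used are $0\le w-\beta\le C|\omega|w$, $\cosh(\beta\omega/2)-1\le C\omega^2w$ and $\sin^2(\omega t/2)\cosh(\beta\omega/2)\le C(1+t^2)\omega^2w$.

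## III. THE FLUCTUATION FIELDS

We now introduce observables that vary on a long length $1/\epsilon$. Limits always mean $L\to\infty$ followed by $\epsilon\to0$. Constants $C$ are independent of $\epsilon$ and $L$ when $\epsilon$ is small and $\epsilon L$ is large.

Let $\mathcal G$ be the set of Fourier transforms of smooth functions of compact support. A *symbol* $\alpha(x,k)$ is a finite sum of products $\phi(x)g(k)$. Here $\phi$ is smooth with compact support, and $g$ is $1$, $k$, $k^2$ or a member of $\mathcal G$. When $g=1$ we allow $\phi$ to jump at $x=0$.

Each product is assigned the Weyl kernel $\phi(\epsilon\frac{y+y'}{2})\int\frac{dk}{2\pi}g(k)e^{ik(y-y')}$. This defines a one-body operator $\hat\alpha$ and a field

$$
\Phi(\alpha)=\sqrt\epsilon\,\big[\Gamma(\hat\alpha)-\langle\Gamma(\hat\alpha)\rangle_0\big]. \tag{3.1}
$$

We take symbols to be real in this section and in the Appendix. The results extend to complex symbols by linearity. With $\alpha'=\partial_x\alpha$ for $x\ne0$ and $D\alpha=(k/m)\alpha'$, we have exactly

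$$
i[k,\hat\alpha]=\epsilon\,\widehat{\alpha'},\qquad i[k^2/2m,\hat\alpha]=\epsilon\,\widehat{D\alpha}. \tag{3.2}
$$

If $\alpha$ has a jump, these identities hold between wave functions that vanish at the origin.

Call a symbol *regular* if every $g$ is in $\mathcal G$ and every $\phi$ vanishes near $x=0$. Call it *admissible* if

$$
\alpha=k\phi_1(x)+\phi_0(x)+\text{regular},\qquad \phi_1=c_1\ \text{ and }\ \phi_0=c_0\,\mathrm{sgn}\,x\ \text{ near }x=0, \tag{3.3}
$$

where $c_0\ne0$ is allowed only for an impenetrable particle. Then $\alpha'$ is also admissible, with $c_0=c_1=0$.

For admissible $\alpha$ define

$$
F=\Phi(\alpha)+c_1\sqrt\epsilon\,Mv=\sqrt\epsilon\,[c_1P+\Gamma(b)]+\text{const},\qquad b=\hat\alpha-c_1k . \tag{3.4}
$$

Near the support of $U$, the operator $b$ is multiplication by $c_0\,\mathrm{sgn}\,y$. It therefore commutes with $U$ and respects the hard core. From (2.2) and (3.2),

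$$
\frac{\dot F}{\epsilon}=\Phi(D\alpha)-Y+\frac{2c_0\lambda_L}{\sqrt\epsilon}\,v,\qquad Y=\tfrac12\{v,\Phi(\alpha')\}. \tag{3.5}
$$

Here $\lambda_L\to\lambda$ is the density of the free gas. We used $\langle\Gamma(\widehat{\alpha'})\rangle_0=-2c_0\lambda_L/\epsilon$ and $\langle\Gamma(\widehat{D\alpha})\rangle_0=0$.

The Appendix justifies this commutator and proves three estimates. For every symbol,

$$
\limsup\|\Phi(\alpha)\|_q\le C_q[\alpha]_*,\qquad [\alpha]_*^2=\int\frac{dx\,dk}{2\pi}\frac{|\alpha|^2}{(1+k^2)^4}, \tag{3.6}
$$

with $C_q$ independent of $\alpha$. For every admissible symbol,

$$
\mathcal E(F)\le C\epsilon^2\quad\text{if }c_0=0, \tag{3.7}
$$

$$
|v|_5\le C,\qquad|\Phi(\alpha')|_5\le C. \tag{3.8}
$$

The recoil term $Y$ is of the same order as $\Phi(D\alpha)$, and (2.8) and (3.8) give only

$$
\|Y\|_2\le\|Y\|_{5/2}\le C. \tag{3.9}
$$

It is, however, invisible to slow observables. Suppose that there is no ballistic motion, that is, $\nu(\{0\})=0$. We claim that

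$$
(B,Y)\to0\qquad\text{whenever}\quad\|B\|_2\le C\ \text{ and }\ \|\dot B\|_2\to0 . \tag{3.10}
$$

To prove this, put $G=\Phi(\alpha')$ and let a bar denote the time average over $[0,\tau]$. Then

$$
\bar Y=\tfrac12\{\bar v,G\}+\frac1{2\tau}\int_0^\tau dt\,\{v(t),G(t)-G\}.
$$

By (2.8), (2.10), (3.7) and (3.8), $\|\bar Y\|_1\le C|\bar v|_2+C(1+\tau)\epsilon$. Interpolation gives $\|\bar Y\|_2\le\|\bar Y\|_1^{1/6}\|Y\|_{5/2}^{5/6}$. Moving the time average onto $B$ gives $|(B,Y-\bar Y)|\le\tau\|\dot B\|_2\|Y\|_2$. Hence, at fixed $\tau$,

$$
\limsup|(B,Y)|\le C\,[W(\tau)/\tau^2]^{1/12}.
$$

By (2.6) and dominated convergence, $W(\tau)/\tau^2\to T\nu(\{0\})=0$ as $\tau\to\infty$. This proves (3.10).

Under the same assumption, the fields have the variance they would have in the free gas:

$$
\lim\beta\|\Phi(\alpha)\|_2^2=[\alpha]^2\equiv\int\frac{dx\,dk}{2\pi}\,(-\bar n')\,|\alpha(x,k)|^2, \tag{3.11}
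$$

where $\bar n'=d\bar n/dE$ at $E=k^2/2m$. To see this, first take $\alpha=D\gamma$ with $\gamma$ regular. By (3.6) and (3.7), $\Phi(\alpha)$ qualifies as $B$ in (3.10). Using (3.5), (3.10), (2.9) and (2.4) in turn,

$$
\beta\|\Phi(\alpha)\|_2^2=\epsilon^{-1}(\dot\Phi(\gamma),\Phi(\alpha))_K+o(1)=-i\langle\Gamma([\hat\gamma,\hat\alpha])\rangle+o(1).
$$

Taylor expansion of the kernels gives $[\hat\gamma,\hat\alpha]=i\epsilon\hat\delta$ plus a remainder, where $\delta=\partial_x\gamma\,\partial_k\alpha-\partial_k\gamma\,\partial_x\alpha$. The remainder has norm $O(\epsilon^2)$ and is supported in $|y|\le C/\epsilon$. That region contains $O(1/\epsilon)$ particles on average, so the remainder contributes $O(\epsilon)$. Since $|\langle\Phi(\delta)\rangle|\le\|\Phi(\delta)\|_1\le C$, we may replace the average of $\epsilon\Gamma(\hat\delta)$ by its free value. The limit is therefore

$$
\int\frac{dx\,dk}{2\pi}\,\bar n\,\delta=\int\frac{dx\,dk}{2\pi}(-\bar n')\,\alpha\,D\gamma=[\alpha]^2 .
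$$

The symbols $D\gamma$ are dense in the norm $[\cdot]_*$. Indeed, a function orthogonal to all of them is constant in $x$ on each half line, and so vanishes. Since $[\alpha]\le C[\alpha]_*$, the bound (3.6) extends (3.11) to all symbols.

## IV. THE DAMPING CONSTANT

Fix a real number $\kappa$ and set $z=\epsilon(1+i\kappa)$. The damping constant needs only $\kappa=0$, and the other values will give the displacement. Define

$$
\mathcal AB=\epsilon^{-1}\dot B-i\kappa B,\qquad D_\kappa=D-i\kappa,\qquad u=(1-\mathcal A)^{-1}v/\sqrt\epsilon . \tag{4.1}
$$

The operator $\mathcal A$ is anti-self-adjoint for the product $(\cdot,\cdot)$. Using $0\le1-\beta/w\le C\omega^2\le C|z-i\omega|^2$ and $\int d\nu_L=1/M$, we obtain

$$
\mathrm{Re}\,\sigma(z)=\beta\|u\|_2^2+o(1),\qquad\|\dot u\|_2\le C\sqrt\epsilon . \tag{4.2}
$$

Both bounds involve the functional $\mathcal Q(\alpha)=[\alpha]^2+[D_\kappa\alpha]^2$, which we optimize first. Suppose that $|\alpha(0^\pm,k)|=|h(k)|$, and let

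$$
\alpha_*(x,k)=\alpha(0^\pm,k)\exp\left(-\frac{m|x|}{|k|}+\frac{i\kappa mx}{k}\right),\qquad \pm x>0 .
$$

Then $|D_\kappa\alpha_*|=|\alpha_*|$, and

$$
\mathcal Q(\alpha_*)=\mathcal Q_h\equiv\int\frac{dk}{2\pi}(-\bar n')\frac{2|k|}{m}|h(k)|^2 . \tag{4.3}
$$

We can bring $\mathcal Q(\alpha)$ arbitrarily close to $\mathcal Q_h$ by adding a regular symbol to $\alpha$. The difference $\alpha_*-\alpha$ has finite $\mathcal Q$ and vanishes at $x=0$. Cutting off very small and very large $|k|$ changes it arbitrarily little and puts it in $L^2(dk;H_0^1(\mathbb R\setminus\{0\}))$. Regular symbols are dense in that space, and its norm dominates $\mathcal Q^{1/2}$.

**Upper bound on the damping.** Here we use conservation of momentum. Consider a sequence $\epsilon\to0$ along which $\mathrm{Re}\,\sigma(z)$ has a finite limit $\sigma_*$. If there is no such sequence, the mobility diverges and there is nothing to prove. Otherwise $\nu(\{0\})=0$, and by (4.2) $u$ qualifies as $B$ in (3.10).

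Take $\alpha$ admissible with $c_1=1$ and $c_0=0$. Equations (2.4) and (3.4) give $(v,F)_K=\sqrt\epsilon$. By (2.9) and (3.7),

$$
1+O(\sqrt\epsilon)=\beta(v/\sqrt\epsilon,F)=\beta\big(u,(1+\mathcal A)F\big). \tag{4.4}
$$

From (3.5),

$$
(1+\mathcal A)F=\Phi(\alpha+D_\kappa\alpha)-Y+(1-i\kappa)\sqrt\epsilon\,Mv .
$$

The last two terms do not contribute to (4.4) in the limit. The Schwarz inequality and (3.11) then give $1\le\sigma_*[\alpha+D_\kappa\alpha]^2$. Since $\alpha$ is continuous, the cross term in this square integrates to zero, and $1\le\sigma_*\mathcal Q(\alpha)$. For $h=k$, eq. (4.3) equals $\eta_+$. Therefore

$$
\liminf_{\epsilon\to0}\mathrm{Re}\,\sigma(z)\ge\frac1{\eta_+}. \tag{4.5}
$$

This is statement 1 of the Introduction.

**Lower bound on the damping.** Let the particle be impenetrable, and take $c_0=1$ and $c_1=0$. Applying $(1-\mathcal A)^{-1}$ to (3.5) gives

$$
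2\lambda_Lu=(1-\mathcal A)^{-1}\big[\mathcal A\Phi(\alpha)-\Phi(D_\kappa\alpha)\big]+(1-\mathcal A)^{-1}Y . \tag{4.6}
$$

For numbers, $|i\Omega a-b|^2\le(1+\Omega^2)(|a|^2+|b|^2)$. Applied at each frequency, this bounds the squared norm of the first term by $\|\Phi(\alpha)\|_2^2+\|\Phi(D_\kappa\alpha)\|_2^2$.

By (3.6) and (3.9), $u$ is bounded, and so $\nu(\{0\})=0$. We may now apply (3.10) to $B=(1+\mathcal A)^{-1}(1-\mathcal A)^{-1}Y$, for which $\|\dot B\|_2\le C\epsilon$. This shows that the last term of (4.6) tends to zero in norm.

Equation (3.11) then yields $4\lambda^2\limsup\mathrm{Re}\,\sigma\le\mathcal Q(\alpha)$. For $h=1$, eq. (4.3) equals $2\bar n(0)/\pi$. Hence

$$
\limsup_{\epsilon\to0}\mathrm{Re}\,\sigma(z)\le\frac1{\eta_-}. \tag{4.7}
$$

Restoring $\hbar$, an impenetrable particle of any mass satisfies

$$
\boxed{\;\frac{2\pi\hbar\lambda^2}{\bar n(0)}\;\le\;\eta\;\le\;\frac{4m}{\pi\hbar}\int_0^\infty\bar n(E)\,dE\;} \tag{4.8}
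$$

**Mean square displacement.** For an impenetrable particle, $\nu([-s,s])\le2s\,\sigma(s)\le Cs$ for all $s>0$. The rescaled measures $\nu_t(d\Omega)=t\,\nu(d\Omega/t)$ obey the same bound. They therefore have vague limit points as $t\to\infty$, and integrals of continuous functions decaying as $\Omega^{-2}$ pass to the limit.

By (4.5) and (4.7), the integral of $s/[s^2+(\Omega-\Omega_0)^2]$ against any limit point lies in $[1/\eta_+,1/\eta_-]$, for all $s>0$ and all $\Omega_0$. Letting $s\to0$, the limit point has a density between $1/(\pi\eta_+)$ and $1/(\pi\eta_-)$.

Replacing $(\omega/2)\coth(\beta\omega/2)$ by $T$ in (2.6) changes $W$ by at most $\beta/(3M)$. Since $\int4\sin^2(\Omega/2)\,\Omega^{-2}d\Omega=2\pi$, we conclude that

$$
\frac{2T}{\eta_+}\le\liminf_{t\to\infty}\frac{W(t)}t\le\limsup_{t\to\infty}\frac{W(t)}t\le\frac{2T}{\eta_-}. \tag{4.9}
$$

This completes statement 2. We now evaluate the bounds for the two statistics.

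### A. Fermions

With $k_F=\pi\lambda$ and $E_F=k_F^2/2m$,

$$
\eta_-=\frac{2k_F^2}{\pi}\left(1+e^{-\beta\mu}\right),\qquad\eta_+=\frac{4mT}{\pi}\ln\left(1+e^{\beta\mu}\right). \tag{4.10}
$$

At low temperature, the Sommerfeld expansion of $\mu$ turns (4.8) into

$$
1\le\frac{\pi\eta}{2k_F^2}\le1+\frac{\pi^2}{12}\left(\frac T{E_F}\right)^2+O\!\left(\frac{T^4}{E_F^4}\right). \tag{4.11}
$$

The bosonization value of ref. [2] is thus exact in the microscopic model as $T\to0$, with an error bound that is uniform in $M$. At $T=0.1E_F$, the damping constant of any impenetrable particle is fixed to within one percent.

In the classical limit, $\eta_-\simeq\lambda\sqrt{2\pi mT}$ and $\eta_+\simeq4\lambda\sqrt{2mT/\pi}$. These are the constants of refs. [10,11], and their ratio is $4/\pi$. No temperature gives a larger ratio:

$$
\eta_+/\eta_-\le4/\pi . \tag{4.12}
$$

To prove this, put $f(k)=\bar n(k^2/2m)/\bar n(0)$, so that $\eta_+/\eta_-=2\int_0^\infty kf\,dk/(\int_0^\infty f\,dk)^2$. Choose the gaussian $e^{-ck^2}$ with the same integral as $f$. The function $\ln f$ is concave in $k^2$ and vanishes at the origin, so $f-e^{-ck^2}$ changes sign once, from positive to negative. Its first moment is therefore negative or zero, which gives (4.12).

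Finally, let $M=m$ and let the interaction be a point hard core. For every real $g\in\mathcal G$ there is then a further conserved quantity $Q_g$. In the Appendix we show that $\Delta_g=Q_g-\Gamma(g)$ satisfies

$$
\|\Delta_g\|_2\le C,\qquad\lim_{L\to\infty}\langle\partial_PQ_g\rangle=j_g\equiv\frac1\lambda\int\frac{dk}{2\pi}(-\bar n')\frac km\,g(k). \tag{4.13}
$$

Take $\alpha=\phi(x)g(k)+\text{regular}$, with $\phi=1$ near the origin, and replace (3.4) by

$$
F=\Phi(\alpha)+\sqrt\epsilon\,\Delta_g=\sqrt\epsilon\,[Q_g+\Gamma(b)]+\text{const},\qquad b=\hat\alpha-g(k). \tag{4.14}
$$

The operator $b$ vanishes near the particle, so (3.5), (3.7) and (3.8) hold with $c_0=0$. The argument leading to (4.5) applies, with $j_g$ in place of $1$ in (4.4). It gives $\liminf\mathrm{Re}\,\sigma\ge j_g^2/\mathcal Q_g$.

Let $g\to\mathrm{sgn}\,k$ in the norm (4.3). Then $j_g\to\bar n(0)/(\pi\lambda)$ and $\mathcal Q_g\to2\bar n(0)/\pi$, and the bound meets (4.7). Hence

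$$
\lim_{z\to0^+}\sigma(z)=1/\eta_-\qquad(M=m), \tag{4.15}
$$

which is statement 3. This is the value suggested by the classical counting argument [12], and spin diffusion in a related lattice gas was computed in ref. [18]. Its role here is to show that (4.7) cannot be improved.

### B. Bosons

For bosons, $\eta_+=(4mT/\pi)\ln[1+\bar n(0)]$. Let $T_0=2\pi\lambda^2/m$. For $T\gg T_0$ we recover the classical constants. For $T\ll T_0$ one has $\lambda\simeq T\sqrt{m/2|\mu|}$, so that $\bar n(0)\simeq T_0/(\pi T)$ and

$$
\eta_-\simeq\pi mT,\qquad\eta_+\simeq\frac{4mT}{\pi}\ln\frac{T_0}{\pi T}. \tag{4.16}
$$

The $T\ln(1/T)$ law found in ref. [1] for a heavy particle is therefore an upper limit for every mass and every repulsive potential of finite range. For an impenetrable particle, recoil can remove at most the logarithm.

## V. CONCLUSIONS

We have bounded the zero frequency damping in the model of ref. [1] without the gaussian approximation and without assuming a heavy particle. The heavy particle formula at total reflection is an exact ceiling on the damping. In particular, none of the potentials considered can localize the particle or make it subdiffusive at $T>0$.

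An impenetrable particle always diffuses. In a Fermi gas, the same formula gives its damping constant within a factor $4/\pi$ at all masses and temperatures, and exactly as $T\to0$.

Several questions remain open. We have proved that $\sigma(z)$ converges only in the case (4.15), and we have not proved a central limit theorem. We have not determined the mass dependence inside the interval (4.8), which is listed as open even for the classical gas [13]. Nor have we shown that the zero frequency damping of a penetrable particle tends to (1.1) as $M\to\infty$.

## APPENDIX: ESTIMATES IN THERMAL EQUILIBRIUM

Here we prove (3.6)–(3.8) and (4.13). For a hermitian form $Q$ and a one-body form $b$, define

$$
\Lambda(Q)=\ln\frac{\mathrm{Tr}\,e^{-\beta H+Q}}Z,\qquad\Xi(b)=\mathrm{tr}\,e^{\Gamma(b-h)},\qquad h=\beta\left(\frac{k^2}{2m}-\mu\right).
$$

### 1. Comparison with the free gas

We first show that $Z\ge c\,\Xi(0)$ with $c>0$ independent of $L$. Write $P=P_0+2\pi n/L$, with $0\le P_0<2\pi/L$. The sum over $n$ is the partition function of (2.1) with a twisted boundary condition in $X$.

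Restrict $X$ to one of $\lfloor L\rfloor$ disjoint unit intervals, and keep the gas at a distance greater than $r$ from that interval, using Dirichlet conditions. These trial spaces are orthogonal and do not feel the interaction. The min-max principle gives

$$
Z\ge\frac{2\pi}L\lfloor L\rfloor\,e^{-\beta\pi^2/2M}\,\Xi_D,
$$

where $\Xi_D$ refers to a free gas in a box of length $L-2r-1$. Both $\ln\Xi_D$ and $\ln\Xi(0)$ are Riemann sums of a bounded integrable function that is monotone in $|k|$. They differ by $O(1)$, which proves the claim.

For a bound in the other direction, drop the hard core and replace $U$ by its attractive part $-U_-$. The Golden–Thompson inequality, integration over $P$ and convexity of $\ln\Xi$ give

$$
\mathrm{Tr}\,e^{-\beta H+\beta Mv^2/4+\Gamma(b)}\le\sqrt{4\pi MT}\;\Xi(b+\beta U_-)\le\sqrt{4\pi MT\,\Xi(2b)\,\Xi(2\beta U_-)} .
$$

For bosons $U_-=0$. For fermions, cutting the ring at $\pm(r+1)$ with Neumann conditions and comparing Riemann sums again gives $\Xi(2\beta U_-)\le C\,\Xi(0)$. Thus

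$$
\Lambda(\Gamma(b))\le\Lambda\big(\beta Mv^2/4+\Gamma(b)\big)\le C+\tfrac12\ln[\Xi(2b)/\Xi(0)]. \tag{A1}
$$

Now let $a=\hat\alpha$ for a symbol without a jump. Put $\varphi(s)=\ln\Xi(sa)$ and $n_s=(e^{h-sa}\pm1)^{-1}$, with the upper sign for fermions.

The operator $a$ maps the Sobolev space $H^{j+2}$ to $H^j$ for $j=0,2$, uniformly in $\epsilon$ and $L$. For a fixed large $c$ and small $|s|$, a Neumann series shows that $(h-sa+c)^{-1}$ maps $H^j$ to $H^{j+2}$ with at most twice its norm at $s=0$. For bosons we also have $h-sa\ge\beta|\mu|/2$. Consequently

$$
n_s\le C(h-sa+c)^{-4}\le C(1+k^2)^{-4}. \tag{A2}
$$

The constant is independent of $\alpha$, although the allowed range of $s$ is not.

The Duhamel variance is at most the ordinary one, so

$$
\varphi''(s)\le\mathrm{tr}[a\,n_s\,a(1\mp n_s)]\le C\,\mathrm{tr}[a(1+k^2)^{-4}a],
$$

where these traces are over one-particle states. Evaluating the last trace on plane waves shows that $\epsilon$ times it tends to $[\alpha]_*^2$. By (A1) and Taylor's formula, for fixed real $\ell$,

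$$
\limsup\Lambda(\ell\,\Phi(\alpha))\le C+C\ell^2[\alpha]_*^2 . \tag{A3}
$$

For a symbol $\phi(x)$ with a jump, the same argument with $j=0$ alone gives (A2) with exponent $2$. This suffices for (A3).

### 2. Entropy inequalities

For any state $\rho'$, the Gibbs variational principle reads

$$
\mathrm{Tr}\,\rho'Q\le S(\rho'|\rho)+\Lambda(Q),\qquad S(\rho'|\rho)=\mathrm{Tr}\,\rho'(\ln\rho'-\ln\rho). \tag{A4}
$$

We combine it with two known inequalities.

The first is that the relative entropy is at most the sandwiched Rényi divergence [19]. For $q,q'>1$ with $1/q+1/q'=1$,

$$
S(\rho'|\rho)\le\frac1{q'-1}\ln\mathrm{Tr}\left(\rho^{-1/2q}\rho'\rho^{-1/2q}\right)^{q'} .
$$

Take $\xi\ge0$ with $\mathrm{Tr}\,\xi^{q'}=1$, and let $\rho'=\rho^{1/2q}\xi\rho^{1/2q}/t$. The normalization satisfies $t\le1$ by Hölder's inequality, and $S(\rho'|\rho)\le q\ln(1/t)$. Hence

$$
\mathrm{Tr}\,\xi\rho^{1/2q}Q\rho^{1/2q}\le qt\ln(1/t)+t\Lambda(Q).
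$$

The supremum over $\xi$ is the $q$-norm of the positive part of $\rho^{1/2q}Q\rho^{1/2q}$. Treating $-Q$ in the same way, we get

$$
\|Q\|_q\le2q+2\max\{0,\Lambda(Q),\Lambda(-Q)\}. \tag{A5}
$$

With (A3) and $\ell=1/[\alpha]_*$, this proves (3.6) for smooth symbols and for functions $\phi(x)$ with a jump. Their sums follow by approximating $\phi$ in $L^2$ by smooth functions. Taking $Q=\beta Mv^2/4$ and using (A1) and (2.8) proves $|v|_q\le C_q$.

The second inequality is that of Araki, Lieb and Thirring [20]: $\mathrm{Tr}(f\rho f)^s\le\mathrm{Tr}\,f^{2s}\rho^s$ for $f\ge0$ and $s\ge1$. Equality holds at $s=1$, so differentiation there gives

$$
\mathrm{Tr}\,f\rho f\ln(f\rho f)\le\langle f^2\ln f^2\rangle+\mathrm{Tr}\,f^2\rho\ln\rho .
$$

For a function $f\ge1$ of the positions, use $\rho'=f\rho f/\langle f^2\rangle$ in (A4). The result is

$$
\langle fQf\rangle\le\langle f^2\ln f^2\rangle+\frac\beta2\langle[f,[H,f]]\rangle+\Lambda(Q)\langle f^2\rangle . \tag{A6}
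$$

### 3. Local number and kinetic energy

Let $\chi(y)=\sum_{n\in\mathbb Z}\mathrm{sech}\,\epsilon(y+nL)$, so that $|\partial_y\chi|\le\epsilon\chi$ and $\int_0^L\chi\,dy=\pi/\epsilon$. Define

$$
\mathcal N=1+\epsilon\Gamma(\chi),\qquad\mathcal T=\epsilon\Gamma(k\chi k)=\nabla^\dagger\nabla,
$$

where $\nabla$ is the column of operators $\sqrt{\epsilon\chi(y_j)}\,k_j$.

The bound (A2) also holds for $a=\chi+k\chi k$. By convexity, $\varphi(2\epsilon)-\varphi(0)\le2\epsilon\,\mathrm{tr}(a\,n_{2\epsilon})\le C$. Hence $\Lambda(\mathcal N+\mathcal T)\le C$, and (A5) gives $|\nabla|_q\le C_q$.

Take $f=\mathcal N^n$ and $Q=\mathcal N+\mathcal T$ in (A6). Since $\sum_j|\partial_jf|\le n\epsilon f$,

$$
[f,[H,f]]=\frac1m\sum_j(\partial_jf)^2+\frac1M\Big(\sum_j\partial_jf\Big)^2\le C_nf^2 .
$$

Therefore $\langle\mathcal N^{2n+1}\rangle+\langle f\mathcal Tf\rangle\le\langle\mathcal N^{2n}(2n\ln\mathcal N+C_n)\rangle$. The right side is at most $\frac12\langle\mathcal N^{2n+1}\rangle+C_n'$, and all moments are finite at finite $L$. After commuting $\nabla$ through $f$, we find that $|\mathcal N^n|_2$ and $|\mathcal N^n\nabla|_2$ are bounded for every $n$.

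Imaginary powers of $\mathcal N$ are unitary. For $A=1$ or $A=\nabla$, the three lines theorem therefore gives

$$
|\mathcal N^{n\theta}A|_q\le|\mathcal N^nA|_2^{\theta}\,|A|_{q_1}^{1-\theta},\qquad\frac1q=\frac\theta2+\frac{1-\theta}{q_1}.
$$

Choosing $q_1>q$ and $n$ large shows that $|\mathcal N|_q$ and $|\mathcal N^{1/2}\nabla|_q$ are bounded for every finite $q$.

Call a one-body operator $d$ *localized* if $d^\dagger d\le C(\chi+k\chi k)$ and its range consists of functions supported in $I=\{|y|\le C/\epsilon\}$. Let $N_I^{(j)}$ count the particles in $I$ other than the $j$th. It commutes with $d_j$, and $1+N_I^{(j)}\le C\mathcal N/\epsilon$. The Schwarz inequality at each configuration gives

$$
\|\Gamma(d)\Psi\|^2\le\sum_j\big\|(1+N_I^{(j)})^{1/2}d_j\Psi\big\|^2\le\frac C{\epsilon^2}\left(\|\mathcal N\Psi\|^2+\|\mathcal N^{1/2}\nabla\Psi\|^2\right).
$$

The operator $\widehat{\alpha'}$ is localized for admissible $\alpha$. We conclude that

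$$
|\Gamma(d)|_q\le C_q/\epsilon,\qquad|\Phi(\alpha')|_q\le C_q/\sqrt\epsilon . \tag{A7}
$$

### 4. Commutators

Let $B=\Gamma(b)$, with $b$ as in (3.4) or (4.14). Conjugation by $e^{isB}$ preserves the form domain and leaves $U$ unchanged. It replaces $k$ by $e^{isb}ke^{-isb}$, which is smooth in $s$ as a map from $H^1$ to $L^2$. Thus $H(s)=e^{isB}He^{-isB}$ is a smooth family of forms on a fixed domain.

For an eigenvector $\psi$ we have $e^{isB}\psi=(E+c)(H(s)+c)^{-1}e^{isB}\psi$, and the right side is differentiable in the form norm. So $B\psi$ lies in the form domain. This justifies (3.5) between eigenvectors, as well as the sum rule $\mathcal E(B)=\langle H''(0)\rangle$.

Explicitly,

$$
H''(0)=\Gamma\big([b,[k^2/2m,b]]\big)+\frac{\epsilon^2}M\,\Gamma(\widehat{\alpha'})^2-\tfrac12\big\{v,\Gamma([b,[k,b]])\big\}. \tag{A8}
$$

Take $c_0=0$. The inner commutators are given by (3.2). Each outer commutator yields another factor $\epsilon$, because the operators commute when their slowly varying coefficients are frozen. It follows that $[b,[k,b]]$ is $\epsilon^2$ times a localized operator, and that $\pm[b,[k^2,b]]\le C\epsilon^2(\chi+k\chi k)$.

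Multiply (A8) by $\epsilon$ and average. Using $\langle\mathcal N+\mathcal T\rangle\le C$, $|v|_2\le C$ and (A7), we find

$$
\mathcal E(F)\le C\epsilon^2\left(1+|\Phi(\alpha')|_2^2\right). \tag{A9}
$$

With (A7) this first gives $\mathcal E(F)\le C\epsilon$. That preliminary bound also applies to the symbol $\alpha'$. Equations (2.10) and (3.6) then show that $|\Phi(\alpha')|_2\le C$. Inserting this in (A9) proves (3.7).

To finish (3.8), put $G=\Phi(\alpha')$ and $\tilde G=\pi^{-1/2}\int dt\,e^{-t^2}G(t)$. The matrix elements of $\tilde G\rho^{1/5}$ are those of $\rho^{1/10}G\rho^{1/10}$ multiplied by $e^{-\omega^2/4+\beta\omega/10}$. This factor is the Fourier transform of an integrable function, so $|\tilde G|_5\le C\|G\|_5\le C$.

For the remainder, (2.10), (3.7), (A7) and interpolation give

$$
|G-\tilde G|_5\le|G-\tilde G|_2^{1/3}\,|G-\tilde G|_{20}^{2/3}\le C\epsilon^{1/3}\epsilon^{-1/3}=C .
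$$

This proves (3.8).

### 5. Equal masses

Consider fermions with $M=m$ and a point hard core, and write $x_0=X$. A wave function is determined by its values on the region $x_0<x_1<\dots<x_N<x_0+L$, and it vanishes on the boundary. Odd reflections in the faces extend it to $\mathbb R^{N+1}$, where the hamiltonian is free. The operator $Q_g=\sum_{j=0}^Ng(p_j)$ commutes with these reflections, with $P$ and with $H$.

Both $Q_g$ and $\Gamma(g)$ are superpositions of shifts of one coordinate by at most a fixed length $\ell$. They agree on every term in which that coordinate is farther than $\ell$ from $X$.

In each remaining term the shifted point ends within $3\ell$ of the new position of the particle. A given shift, followed by reordering, is a measure preserving bijection of configurations with one marked point. The Schwarz inequality therefore gives

$$
\pm\Delta_g\le C\big(1+N_{[-3\ell,3\ell]}\big),
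$$

where $N_{[-3\ell,3\ell]}$ counts the gas particles within $3\ell$ of $X$. By (A1) and the Neumann comparison used there, $\Lambda(\pm\Delta_g)\le C$. Equation (A5) then proves the first part of (4.13).

The common eigenfunctions of $H$ and $Q_g$ are Slater determinants of plane waves with $p_i-p_j\in(2\pi/L)\mathbb Z$ and $\sum_jp_j=P$. Hence $\partial_Pp_j=1/(N+1)$, and

$$
\langle\partial_PQ_g\rangle=\left\langle\frac{Q_{\partial_kg}}{N+1}\right\rangle,\qquad|Q_{\partial_kg}|\le C(N+1).
$$

Apply (A1) and (A5) with $b=\pm L^{-1/2}$ and with $b=\pm L^{-1/2}\partial_kg$, subtracting the free averages. This shows that $N$ and $\Gamma(\partial_kg)$ differ from their free averages by $O(\sqrt L)$ in the norm $\|\cdot\|_1$. Since $\langle\Delta_{\partial_kg}\rangle$ is bounded, the average above tends to $\lambda^{-1}\int\frac{dk}{2\pi}\,\bar n\,\partial_kg$. An integration by parts turns this into $j_g$, which completes (4.13).
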